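\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{propos}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Multi-orbital frames in finite time]{Multi-orbital frames in finite time\\ and a matrix Beurling density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the orbits of a semigroup have to be followed in order to form a frame.
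For a normal generator and $m$ sensors, the critical time is given by the largest eigenvalue of an
$m\times m$ matrix density, which is computed locally from finite Pick matrices.
The same density characterizes the sampling sets and the interpolation sets for bounded functions
with spectrum in a finite union of intervals. For one interval this is Beurling's theorem,
and in general its trace gives Landau's necessary conditions.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical sampling seeks to recover an evolving signal from a few sensors that are read many times.
Stable recovery means that the orbits of the sensors form a frame. For a single orbit of a diagonal
operator, this was shown in \cite{acmt} to depend on Carleson's interpolation condition, and by \cite{accmp}
a normal operator with a frame of finitely many orbits is necessarily diagonal. Frames of $m$ orbits were
described in \cite{cmpp}. Cabrelli, Molter and Su\'arez \cite{cms} then reduced the problem to a Carleson
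condition together with a local test on small matrices. Closely related criteria for vector exponentials
had appeared in control theory (see \cite{jz}, and \cite{ggp} for the connection).

These theorems use the entire orbits. They do not say how much observation time a given set of sensors
needs, which is the trade-off that motivates the subject. For continuous powers of a bounded normal operator
there is no threshold: if one time interval works, all do \cite{ahp,ous}. For unbounded generators there can be one.
If the generator has eigenvalues $i\lambda_j$, then $m$ sensors record the function
$$
y(t)=\sum_j c_j\,e^{i\lambda_jt}\alpha_j,\qquad \alpha_j\in\C^m,
$$
and one wants the infimum $T^+$ of the $T$ for which $\int_0^T|y|^2\asymp\sum|c_j|^2$.
Suppose that the $\lambda_j$ are real and separated, with upper uniform density $D^+$, and that $|\alpha_j|\asymp 1$.
If $m=1$, then $T^+=2\pi D^+$ by the theorems of Beurling \cite{beu} and Kahane \cite{kah}.
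If $m>1$, it is known that $2\pi D^+/m\le T^+\le 2\pi D^+$ \cite{bkm}.
There are also criteria in terms of global objects, such as a generating entire matrix function \cite{ai},
and there are resolvent estimates, which give times that are not sharp in general \cite{mil,tw}.
We know of no density theorem that determines $T^+$. Counting points and directions cannot suffice.
Indeed, if $\lambda_j=j\in\Z$ and $\alpha_j=(1,e^{i\theta j})$ with $0<\theta\le\pi$, then $y(t)=(p(t),p(t+\theta))$
for an arbitrary $2\pi$-periodic $p\in L^2_{\rm loc}$. So $T^+=2\pi-\theta$, although the $\alpha_j$ have the same distribution
for all irrational $\theta/\pi$.

The same obstacle is classical in sampling theory. Beurling \cite{beu} characterized by densities the sampling sets and
the interpolation sets for bounded functions with spectrum in an interval. For other spectra
Landau \cite{lan} proved necessary density conditions. Already for two intervals, no density of the set alone gives
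a sharp sufficient condition (see \cite{ou15}), and the positive results are mainly constructions of
particular sets, as in \cite{ls,ou08,kn}.

In this paper we solve both problems by letting the density be a matrix. For real $\lambda_j$, a number $h>0$ and
a finite set $F$ of indices, consider
$$
G=\Big[\frac{\la\alpha_l,\alpha_j\ra}{2h-i(\lambda_l-\lambda_j)}\Big]_{j,l\in F},
\qquad
u(x)=\Big[\frac{\alpha_l}{x-\lambda_l-ih}\Big]_{l\in F}.
$$
The $m\times m$ matrices $u(x)G^{-1}u(x)^*$ increase with $F$ to a limit $Q_h(x)$.
The frequencies at distance more than $R$ from $x$ affect it only by $O(h/R)$, and
$$
\tr Q_h(x)=\sum_j\frac{2h}{(x-\lambda_j)^2+h^2}.
$$
Thus $Q_h$ distributes the Poisson extension of the counting measure among the directions of $\C^m$. We prove that
$$
T^+=\lim_{h\to\infty}\ \sup_{x\in\R}\|Q_h(x)\|.
$$
This is a case of our main result, Theorem \ref{main}, which holds for arbitrary semigroups and allows countably many
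sensors, each working for its own length of time. Combined with \cite{cms}, it characterizes the finite-time
multi-orbital frames of normal generators, except at the critical time (Theorem \ref{normal}).
It also extends both of Beurling's theorems, as necessary and sufficient conditions, to all finite unions of intervals
(Theorem \ref{bands}). Among the consequences, we find when additional sensors actually save time
(Corollary \ref{gain}), and we show that universal sampling sets and universal interpolation sets are the same
(Corollary \ref{univ}).

The tools have known sources. Moving the frequencies into a half-plane to obtain a model space is the method of
\cite{hnp}, developed for vector exponentials in \cite{ai}. The function $Q_h$ is a time delay operator in the sense
of Smith \cite{smi} and Lax and Phillips \cite{lp}. For scalar inner functions, the derivative of the argument is a standard
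substitute for a density (see \cite{ocs}), and a bound for it is used in \cite{kl} to pass from infinite to finite time.
The lower bounds below come from the $\sin\Theta$ theorem of Davis and Kahan \cite{dk}.
The new points are that an operator inequality for $Q_h$ is sufficient, that it becomes necessary for large $h$,
and that for diagonal operators it is local.

\subsection{Vector-valued model spaces and uniform means}

Let $Y=\ell^2(I)$, where $I$ is finite or countable, with norm $|\cdot|$. Write $L^2_\pm$ for the subspaces of
$L^2(\R;Y)$ supported on the two half-lines. The Laplace transform $\hat y(s)=\int e^{-st}y(t)\,dt$ identifies
$L^2_+$ with the Hardy space $H^2(Y)$ of the right half-plane. If $F$ is a bounded function on $\R$ with scalar or
operator values, $F(D)$ denotes the operator that multiplies $\hat y(ix)$ by $F(x)$.
We write $X$ for multiplication by $t$.

A model space is a closed subspace $K\subset L^2_+$ that is invariant under left shifts. By the
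Beurling--Lax--Halmos theorem \cite[Ch.~V]{sznf}, the transform of $L^2_+\ominus K$ is $\Theta H^2(Y_*)$,
where $\Theta$ is a bounded analytic function whose strong boundary values are isometries $Y_*\to Y$ almost everywhere.
Hence the evaluations $E_s:K\to Y$, $E_sy=\hat y(s)$, satisfy
\begin{equation}\label{kernel}
\Theta(s)\Theta(w)^*=1-(s+\ov w)E_sE_w^*\qquad(\re s,\ \re w>0).
\end{equation}
Two closed subspaces $N,N'$ make a positive angle if $\operatorname{dist}(y,N')\ge c\|y\|$ for some $c>0$ and all $y\in N$.
This is equivalent to $\|P_NP_{N'}\|<1$, and it is preserved by invertible operators.

For a bounded self-adjoint operator $H$, let $\sigma_+(H)$ and $\sigma_-(H)$ be the top and the bottom of its spectrum.
The uniform means of a bounded real function $\phi$ are
$$
\M^+(\phi)=\limsup_{r\to\infty}\ \sup_x\frac1r\int_x^{x+r}\phi,\qquad \M^-(\phi)=-\M^+(-\phi).
$$
The Poisson kernel $P_r(x)=r/(\pi(x^2+r^2))$ is an average of normalized indicator functions of intervals, and the weight
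of the intervals of length below any fixed bound tends to $0$ as $r\to\infty$. Therefore
\begin{equation}\label{means}
\M^-(\phi)\le\liminf_{r\to\infty}\ \inf_x P_r*\phi,\qquad
\limsup_{r\to\infty}\ \sup_x P_r*\phi\le\M^+(\phi).
\end{equation}
The uniform densities $D^+$ and $D^-$ of a real sequence are the limits, as $r\to\infty$, of the largest and the smallest
number of its terms in an interval of length $r$, divided by $r$.

\section{The density and the necessary conditions}

Let $A$ generate a strongly continuous semigroup on a separable Hilbert space $\HH$, and fix $\omega\ge0$ with
$\|e^{tA}\|\lesssim e^{\omega t}$. The sensors $g^\nu$, $\nu\in I$, are functionals on the domain $\mathcal D(A)$ such that
$Cf=(\la f,g^\nu\ra)_\nu$ is bounded into $Y$ for the graph norm. The samples of $f$ are
$$
\Psi f(t)=Ce^{tA}f=\big(\la f,e^{tA^*}g^\nu\ra\big)_{\nu\in I},\qquad t\ge0 .
$$
We assume the Bessel bound $\int_0^1|\Psi f|^2\lesssim\|f\|^2$ for $f\in\mathcal D(A)$. Then $\Psi$ extends to $\HH$, with values in
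$L^2_{\rm loc}$, and $\Psi e^{sA}f=\Psi f(\cdot+s)$.

The sensor $g^\nu$ works during a time $T_\nu$, where $0<\inf T_\nu\le\sup T_\nu<\infty$. Put
$$
\T=\operatorname{diag}(T_\nu),\qquad L^2_\T=\bigoplus_{\nu\in I}L^2(0,T_\nu).
$$
Numbers are identified with multiples of the identity. We call the system \emph{observable in time $\T$} if
$\Psi:\HH\to L^2_\T$ is bounded below, that is, if $\{e^{tA^*}g^\nu:\ 0<t<T_\nu,\ \nu\in I\}$ is a continuous frame.
We call it \emph{free in time $\T$} if $\Psi:\HH\to L^2_\T$ is onto, that is, if the samples satisfy no relation.
The next lemma is standard (see \cite{tw}).

\begin{lemma}\label{basic}
For $h>\omega$ we have $\|e^{-ht}\Psi f\|_1+\|e^{-ht}\Psi f\|_2\le C_h\|f\|$. The system is observable in some time if and only if
\begin{equation}\label{H}
\|e^{-ht}\Psi f\|_2\asymp\|f\|\qquad (f\in\HH)
\end{equation}
for some $h>\omega$, and then this holds for every $h>\omega$.
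\end{lemma}

\begin{proof}
The Bessel bound gives $\int_n^{n+1}|\Psi f|^2\lesssim e^{2\omega n}\|f\|^2$. Summing over $n$ proves the first claim.
It also shows that $\int_T^\infty e^{-2ht}|\Psi f|^2\le o(1)\|f\|^2$ as $T\to\infty$, and the rest follows.
\end{proof}

From now on we assume \eqref{H}. For $h>\omega$ let
$$
K_h=\{e^{-h(t-\T)}\Psi f:\ f\in\HH\}\subset L^2_+ .
$$
This space is closed by \eqref{H}, and it is invariant under left shifts. By Lemma \ref{basic}, applied with a
number between $\omega$ and $h$, there is $\eta>0$ such that $\|e^{\eta t}y\|_1\lesssim\|y\|_2$ on $K_h$.
So the evaluations $E_s:K_h\to Y$ are bounded and analytic for $\re s>-\eta$. We define the \emph{matrix density} by
$$
Q_h(x)=E_{ix}E_{ix}^*\qquad(x\in\R).
$$
It is a bounded, norm continuous function whose values are nonnegative operators on $Y$, and
\begin{equation}\label{extremal}
\la Q_h(x)v,v\ra^{1/2}=\sup\{|\la\hat y(ix),v\ra|:\ y\in K_h,\ \|y\|_2\le1\}.
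\end{equation}
Adding a number to $\T$ changes neither $K_h$ nor $Q_h$. In particular, $Q_h$ does not depend on the time when all $T_\nu$ are equal.

\begin{theo}\label{main}
Assume \eqref{H}.

\smallskip
\noindent{\rm (a)} The following are equivalent.
\begin{enumerate}
\item The system is observable in time $\T-\delta$ for some $0<\delta<\inf T_\nu$.
\item There is $\eps>0$ such that $Q_h(x)\le\T-\eps$ for all $x$ and all large $h$.
\item $\M^+\big(\sigma_+(Q_h-\T)\big)<0$ for some $h>\omega$.
\end{enumerate}

\noindent{\rm (b)} The following are equivalent.
\begin{enumerate}
\item The system is free in time $\T+\delta$ for some $\delta>0$.
\item There is $\eps>0$ such that $Q_h(x)\ge\T+\eps$ for all $x$ and all large $h$.
\item $\M^-\big(\sigma_-(Q_h-\T)\big)>0$ for some $h>\omega$.
\end{enumerate}
\end{theo}

In both parts (2) trivially implies (3). We now show that (1) implies (2). The remaining implication is proved in
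Section \ref{suff}.

\begin{proof}[Proof of necessity]
Fix $h_0>\omega$ and real numbers $b<c$. For $h\ge h_0$ and $f\in\HH$, put
$$
y=e^{-h(t-\T-b)}\Psi f\in K_h,
$$
and let $r$ be the part of $y$ whose $\nu$-th coordinate lives on $t>T_\nu+c$. On that half-line,
$$
e^{-h(t-T_\nu-b)}\le e^{-(h-h_0)(c-b)}\,e^{h_0(T_\nu+b)}\,e^{-h_0t}.
$$
Hence Lemma \ref{basic} gives
\begin{equation}\label{tail}
\|r\|_1+\|r\|_2\lesssim e^{-h(c-b)}\|f\|.
\end{equation}
Here and below the constants are independent of $h$, $f$, the point $x\in\R$ and the unit vector $v\in Y$.

(a) Take $b=-\delta$ and $c=-\delta/2$. The weight is at least $1$ for $t<T_\nu-\delta$, so (1) gives $\|f\|\lesssim\|y\|_2$.
Let $w_\nu(t)=e^{ixt}v_\nu$ on $(0,T_\nu-\delta/2)$ and $w_\nu=0$ elsewhere. Then $\|w\|_2^2=\la\T v,v\ra-\delta/2$ and
$\la\hat y(ix),v\ra=\la y,w\ra+\la\hat r(ix),v\ra$. By \eqref{extremal} and \eqref{tail},
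$$
\la Q_h(x)v,v\ra^{1/2}\le\big(\la\T v,v\ra-\delta/2\big)^{1/2}+O(e^{-h\delta/2}).
$$
This gives (2) with $\eps=\delta/4$.

(b) Take $b=\delta/2$ and $c=\delta$. Let $w_\nu(t)=e^{ixt}v_\nu$ on $(0,T_\nu+\delta/2)$ and $w_\nu=0$ elsewhere, so that
$\|w\|_2^2=\la\T v,v\ra+\delta/2$. The weight is at least $1$ on the support of $w$. By (1) and the open mapping theorem, there is $f$ with
$\|f\|\lesssim1$ such that $y$ and $w$ agree in $L^2_{\T+\delta}$. This means that $y=w+r$.
Since $\la\hat w(ix),v\ra=\|w\|_2^2$, we get from \eqref{extremal} and \eqref{tail} that
$$
\la Q_h(x)v,v\ra^{1/2}\ge\frac{\|w\|_2^2-O(e^{-h\delta/2})}{\|w\|_2+O(e^{-h\delta/2})}.
$$
Again (2) follows with $\eps=\delta/4$.
\end{proof}

\subsection{Diagonal operators and Pick matrices}\label{diag}

Suppose that $Y=\C^m$, $\HH=\ell^2(J)$, $Ae_j=i\lambda_je_j$ and $Ce_j=\alpha_j$. Then $\Psi$ is the synthesis operator of
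$$
\mathcal E=\{e^{i\lambda_jt}\alpha_j:\ j\in J\}.
$$
So the system is observable in time $\T$ exactly when $\mathcal E$ is a Riesz sequence in $L^2_\T$, and free exactly when
$\mathcal E$ is a frame for $L^2_\T$. If the $\lambda_j$ are real and separated and $|\alpha_j|\asymp1$, then the Bessel bound and
\eqref{H} follow from Ingham's inequalities, applied to each coordinate.

Put $\mu_j=\lambda_j+ih$, $\beta_j=e^{h\T}\alpha_j$ and $p_j(x)=2\im\mu_j/|x-\mu_j|^2$. For a finite set $F\subset J$ let
\begin{equation}\label{pick}
G=\Big[\frac{i\la\beta_l,\beta_j\ra}{\mu_l-\ov{\mu}_j}\Big]_{j,l\in F},\quad
u(x)=\Big[\frac{\beta_l}{x-\mu_l}\Big]_{l\in F},\quad
Q_{h,F}(x)=u(x)G^{-1}u(x)^*,
\end{equation}
where $u(x)$ is the matrix with the indicated columns.

\begin{propos}\label{local}
Assume \eqref{H}. The matrices $Q_{h,F}(x)$ increase with $F$ and converge to $Q_h(x)$. Moreover,
$$
\tr Q_h(x)=\sum_{j\in J}p_j(x)\qquad\text{and}\qquad 0\le Q_h(x)-Q_{h,F}(x)\le\sum_{j\notin F}p_j(x).
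$$
\end{propos}

\begin{proof}
The functions $y_l=e^{i\mu_lt}\beta_l$ form a Riesz basis of $K_h$. Their Gram matrix for $l\in F$ is $G$, and
$\hat y_l(ix)=-i\beta_l/(x-\mu_l)$. Hence $Q_{h,F}(x)=E_{ix}\Pi_FE_{ix}^*$, where $\Pi_F$ is the orthogonal projection onto
the span of $\{y_l:l\in F\}$. This proves the first assertion. Let $\Delta=\operatorname{diag}\big((x-\mu_l)^{-1}\big)$.
Comparing entries, we find $u^*u=-i(G\Delta-\Delta^*G)$, so
$$
\tr Q_{h,F}(x)=\tr(G^{-1}u^*u)=-i\tr(\Delta-\Delta^*)=\sum_{j\in F}p_j(x).
$$
Let $F$ increase to $J$ to get the trace of $Q_h$. The last inequality holds because a nonnegative matrix is bounded by its trace.
\end{proof}

When the $\lambda_j$ are real we take $\omega=0$, and then $\tr Q_h=2\pi\sum_jP_h(\cdot-\lambda_j)$. This function is bounded,
so the number of frequencies in a unit interval is bounded. Integrating over long intervals gives
\begin{equation}\label{trace}
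\M^\pm(\tr Q_h)=2\pi D^\pm\qquad\text{for every }h>0 .
\end{equation}
Also, for $R\ge1$ and $F=\{j:|\lambda_j-x|\le R\}$,
\begin{equation}\label{window}
0\le Q_h(x)-Q_{h,F}(x)\lesssim h/R,
\end{equation}
with a constant that depends only on the bound for the number of frequencies in a unit interval.
Thus condition (2) of Theorem \ref{main} can be checked on windows of a fixed length.

\section{Angle conditions}

Both observability and freeness follow once two suitable subspaces make a positive angle. We shall identify these as spectral subspaces
of two self-adjoint operators whose difference is $\T-Q_h(D)$.

\begin{lemma}\label{delay}
The boundary function of the inner function of $K_h$ agrees almost everywhere with a $C^1$ function $U$ that has unitary values and satisfies
$U'=-iQ_hU$.
\end{lemma}

\begin{proof}
Let $x,x'$ be points where the strong boundary value $U$ exists and is an isometry. In \eqref{kernel} let first $s\to ix$ and then
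$w\to ix'$, horizontally. Taking weak limits, we obtain
\begin{equation}\label{UU}
U(x)U(x')^*=1-i(x-x')E_{ix}E_{ix'}^* .
\end{equation}
The case $x=x'$ shows that $U(x)$ is unitary. Fixing $x'$ and multiplying on the right by $U(x')$, we see that $U$ agrees almost everywhere
with a real analytic function. This function is unitary and satisfies \eqref{UU} everywhere, by continuity.
Now differentiate \eqref{UU} with respect to $x$ at $x=x'$.
\end{proof}

Below, $L^2_\pm$ is understood to have values in $Y_*$ when $U(D)$ is applied to it. The operator $U(D)$ is unitary, and
\begin{equation}\label{spaces}
U(D)L^2_+=L^2_+\ominus K_h,\qquad U(D)L^2_-=L^2_-\oplus K_h .
\end{equation}
The next lemma is a case of the Davis--Kahan theorem \cite{dk}. We include its short proof.

\begin{lemma}\label{dk}
Let $H$ be self-adjoint and $0<a\le V\le b<\infty$. If $f$ lies in the spectral subspace of $H$ for $[0,\infty)$, and $g$ lies in that of
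$H+V$ for $(-\infty,0]$, then
$$
|\la f,g\ra|\le\frac{b-a}{b+a}\,\|f\|\,\|g\|.
$$
\end{lemma}

\begin{proof}
Put $c=(a+b)/2$, $f_s=e^{-s(H+c)}f$ and $g_s=e^{s(H+V)}g$. For $s>0$ these vectors lie in the common domain of $H$ and $H+V$,
and they satisfy $\|f_s\|\le e^{-cs}\|f\|$ and $\|g_s\|\le\|g\|$. We have $\frac{d}{ds}\la f_s,g_s\ra=\la f_s,(V-c)g_s\ra$ and
$\|V-c\|\le(b-a)/2$. Integrate over $(0,\infty)$.
\end{proof}

To pass from a condition on means to a pointwise one, we use a scalar outer function.

\begin{lemma}\label{gauge}
Let $\phi$ be a bounded continuous real function and $r>0$. There is an invertible $g\in H^\infty$ of the right half-plane such that
$g(ix)/\ov{g(ix)}=e^{i\psi(x)}$ almost everywhere, where $\psi\in C^1(\R)$ and $\psi'=P_r*\phi-\phi$.
\end{lemma}

\begin{proof}
Let $\Phi$ be analytic with $\re\Phi(\sigma+ix)=(P_\sigma*\phi)(x)$. Put $F(s)=\int_0^r\Phi(s+\rho)\,d\rho$ and $g=e^{F/2}$.
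Since $|\re F|\le r\|\phi\|_\infty$, both $g$ and $1/g$ are bounded. In particular $F(\sigma+ix)$ has a finite limit as
$\sigma\to0$ for almost every $x$. Moreover,
$$
\partial_x\im F(\sigma+ix)=\re F'(\sigma+ix)=(P_{\sigma+r}*\phi-P_\sigma*\phi)(x),
$$
which tends to $P_r*\phi-\phi$ locally uniformly. So $\im F(\sigma+ix)$ tends to a function $\psi$ as required.
\end{proof}

\subsection{Sufficiency in Theorem \ref{main}}\label{suff}

\begin{proof}[Proof of sufficiency]
Condition (3) survives when a small number is added to $\T$, because $Q_h$ does not change. So it is enough to prove that (a)(3) implies
observability in time $\T$, and that (b)(3) implies freeness in time $\T$.

In case (a) put $\phi=-\sigma_+(Q_h-\T)$, and in case (b) put $\phi=-\sigma_-(Q_h-\T)$. By (3) and \eqref{means}, there are $r,\eps>0$ such that
$P_r*\phi\ge\eps$ in case (a) and $P_r*\phi\le-\eps$ in case (b). Take $g$ and $\psi$ from Lemma \ref{gauge}, and set
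$$
\tilde U=e^{i\psi}U,\qquad\tilde Q=Q_h+\phi-P_r*\phi .
$$
Then $\tilde U'=-i\tilde Q\tilde U$ by Lemma \ref{delay}, and the choice of $\phi$ gives
\begin{equation}\label{definite}
\T-\tilde Q\ge\eps\ \text{ in case (a)},\qquad\tilde Q-\T\ge\eps\ \text{ in case (b)}.
\end{equation}
On the transforms $\hat y(ix)$, the operator $X$ acts as $i\,d/dx$. The functions $\tilde U$ and $\tilde U^*$ have bounded derivatives,
so they preserve its domain. Since $i\tilde U(\tilde U^*)'=-\tilde Q$, we get
$$
\tilde U(D)\,X\,\tilde U(D)^*=X-\tilde Q(D).
$$
Therefore the positive and negative spectral subspaces of $X-\tilde Q(D)$ are $\tilde U(D)L^2_+$ and $\tilde U(D)L^2_-$.
Those of $X-\T$ are
$$
N_+=\bigoplus_\nu L^2(T_\nu,\infty),\qquad N_-=\bigoplus_\nu L^2(-\infty,T_\nu).
$$
Let $\Gamma$ be the Fourier multiplier with symbol $g(ix)$. It is scalar and commutes with translations.
Hence $\Gamma$ maps each of $L^2_+$ and $N_+$ onto itself, and $\Gamma^*$ maps each of $L^2_-$ and $N_-$ onto itself.
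Since $\tilde U(D)=\Gamma(\Gamma^*)^{-1}U(D)$, it follows from \eqref{spaces} that
$$
\tilde U(D)L^2_-=\Gamma(L^2_-\oplus K_h),\qquad\tilde U(D)L^2_+=(\Gamma^*)^{-1}(L^2_+\ominus K_h).
$$

(a) Apply Lemma \ref{dk} with $H=X-\T$ and $V=\T-\tilde Q(D)$, using \eqref{definite}. It shows that $N_+$ and $\Gamma(L^2_-\oplus K_h)$
make a positive angle. Applying $\Gamma^{-1}$, so do $N_+$ and $L^2_-\oplus K_h$. Thus, for $y=e^{-h(t-\T)}\Psi f$,
$$
\|f\|\lesssim\|y\|_2\lesssim\operatorname{dist}(y,N_+)=\|y\|_{L^2_\T}\lesssim\|\Psi f\|_{L^2_\T}.
$$

(b) Apply Lemma \ref{dk} with $H=X-\tilde Q(D)$ and $V=\tilde Q(D)-\T$. After applying $\Gamma^*$, we find that $L^2_+\ominus K_h$ and $N_-$
make a positive angle. For $w\in L^2_\T=N_-\cap L^2_+$ this gives
$$
\|P_{K_h}w\|=\operatorname{dist}(w,L^2_+\ominus K_h)\gtrsim\|w\| .
$$
So the adjoint map, which is the restriction $K_h\to L^2_\T$, is onto. Multiplication by $e^{-h(t-\T)}$ is invertible on $L^2_\T$,
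and hence $\Psi:\HH\to L^2_\T$ is onto.
\end{proof}

Now let all the sensors work for the same time. Write $T^+$ for the infimum of the times in which the system is observable.
Write $T^-$ for the supremum of those in which it is free, with $T^-=0$ if there are none.

\begin{coro}\label{critical}
For every system that is observable in some time,
\begin{align*}
T^+&=\inf_{h>\omega}\M^+(\|Q_h\|)=\lim_{h\to\infty}\ \sup_x\|Q_h(x)\|,\\
T^-&=\sup_{h>\omega}\M^-(\sigma_-(Q_h))=\lim_{h\to\infty}\ \inf_x\sigma_-(Q_h(x)).
\end{align*}
\end{coro}

\begin{proof}
The implication (3)$\Rightarrow$(1) of Theorem \ref{main}(a) gives $T^+\le\M^+(\|Q_h\|)\le\sup\|Q_h\|$ for each $h>\omega$.
The implication (1)$\Rightarrow$(2) gives $\limsup_h\sup\|Q_h\|\le T^+$. The second line follows in the same way from part (b) and $Q_h\ge0$.
\end{proof}

\subsection{Normal operators}

We can now answer the question about multi-orbital frames. The result of \cite[Thms.~2.4 and 3.5]{cms}, together with
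\cite[Thm.~5.6]{accmp}, can be stated as follows. The orbits of $a^1,\dots,a^m$ under a bounded normal operator form a frame if and only if
\begin{itemize}
\item the operator is diagonal, and its eigenvalues $z_j$ form a finite union of interpolating sequences of the disc;
\item the coordinate vectors $a_j=(a_j^1,\dots,a_j^m)$ satisfy $|a_j|^2\asymp1-|z_j|^2$;
\item for some $\eta>0$, the vectors $a_l/|a_l|$ with $z_l$ within pseudo-hyperbolic distance $\eta$ of $z_j$ have a positive lower Riesz bound
that is independent of $j$.
\end{itemize}
In the next theorem neither the Bessel bound nor \eqref{H} is assumed. Its first assertion is the above result in continuous time (compare \cite{dmm,jz}), and its
second assertion is new.

\begin{theo}\label{normal}
Let $A$ be a normal generator, let $g^1,\dots,g^m$ be sensors, and fix $h_0>\omega$. The family
$\{e^{tA^*}g^\nu:\ 0<t<T,\ 1\le\nu\le m\}$ is a frame for some $T$ if and only if $\HH$ has an orthonormal basis with
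$Ae_j=i\lambda_je_j$ such that $\alpha_j=Ce_j$ and $\zeta_j=\lambda_j+ih_0$ satisfy:
\begin{enumerate}
\item[(i)] $\{\zeta_j\}$ is a finite union of interpolating sequences of the upper half-plane, and $|\alpha_j|^2\asymp\im\zeta_j$;
\item[(ii)] for some $\eta>0$, the vectors $\alpha_l/|\alpha_l|$ with $|\zeta_l-\zeta_j|<\eta|\zeta_l-\ov\zeta_j|$ have a positive
lower Riesz bound that is independent of $j$.
\end{enumerate}
In that case the family is a frame for every $T>T^+$ and for no $T<T^+$, where
$$
T^+=\lim_{h\to\infty}\ \sup_{x\in\R}\ \sup_{F\ \mathrm{finite}}\|u(x)G^{-1}u(x)^*\|
$$
and $u$, $G$ are given by \eqref{pick} with $\beta_j=\alpha_j$.
\end{theo}

\begin{proof}
Put $B=A-h_0$ and $N=(1+B)(1-B)^{-1}$, a bounded normal operator. Define $a^\nu\in\HH$ by
$(\la f,a^\nu\ra)_\nu=\sqrt2\,C(1-B)^{-1}f$. For $f\in\mathcal D(A)$, the Laplace transform of $e^{-h_0t}\Psi f$ is $C(s-B)^{-1}f$.
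The map $F\mapsto\frac{\sqrt2}{1+z}F(\frac{1-z}{1+z})$ is unitary onto the Hardy space of the disc, and it sends this transform to
$\sqrt2\,C(1-B)^{-1}(1-zN)^{-1}f$. Hence
$$
\|e^{-h_0t}\Psi f\|_2^2=\sum_{n\ge0}\sum_{\nu=1}^m|\la f,N^{*n}a^\nu\ra|^2 .
$$
By Lemma \ref{basic}, the family is a frame for some $T$ if and only if $\{N^{*n}a^\nu\}$ is a frame.
The operators $A$ and $N^*$ have the same eigenvectors. When they are diagonal,
$$
\ov z_j=\frac{1+i\zeta_j}{1-i\zeta_j},\qquad \ov a_j=\frac{\sqrt2\,\alpha_j}{1-i\zeta_j},\qquad
1-|z_j|^2=\frac{4\im\zeta_j}{|1-i\zeta_j|^2}.
$$
So the three conditions above become (i) and (ii). The formula for $T^+$ follows from Corollary \ref{critical} and Proposition \ref{local}.
\end{proof}

For real frequencies, $\tr Q_h/m\le\|Q_h\|\le\tr Q_h$ and \eqref{trace} give back the bounds $2\pi D^+/m\le T^+\le2\pi D^+$.
When $D^+=D^-$, we can say exactly when several sensors do better than one.

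\begin{coro}\label{gain}
In the setting of Section \ref{diag}, assume \eqref{H} and let the $\lambda_j$ be real. Suppose that every closed interval of length $L$ contains
two frequencies whose vectors span complex lines at an angle at least $\theta\in(0,\pi/2]$. Then
$$
T^+\le2\pi D^+-\frac{4\sin^2\theta}{5L}.
$$
If there are no such $L$ and $\theta$, then $T^+\ge2\pi D^-$.
\end{coro}

\begin{proof}
Take $h=L$. Given $x$, choose such a pair $F=\{j,l\}$ in $[x-L/2,x+L/2]$. Then $p_j(x),p_l(x)\ge8/(5L)$.
On the plane spanned by $\alpha_j$ and $\alpha_l$,
$$
\det Q_{h,F}=\frac{|\det u|^2}{\det G}\ge\frac{|\det u|^2}{G_{jj}G_{ll}}\ge p_jp_l\sin^2\theta,\qquad\tr Q_{h,F}=p_j+p_l .
$$
So the second largest eigenvalue of $Q_{h,F}(x)$, and hence that of $Q_h(x)$, is at least $4\sin^2\theta/(5L)$.
Thus $\|Q_h\|\le\tr Q_h-4\sin^2\theta/(5L)$. Now use Corollary \ref{critical} and \eqref{trace}.

If there are no such $L$ and $\theta$, then there are points $x_n$ such that all the angles in $[x_n-n,x_n+n]$ are less than $1/n$.
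Fix $h$ and $R$, and let $F_n=\{j:|\lambda_j-x_n|\le R\}$. These sets have bounded size. By \eqref{H}, $|\alpha_j|\asymp1$ and the
matrices $G^{-1}$ are uniformly bounded. The second singular value of $u(x_n)$ tends to $0$, and hence so does that of $Q_{h,F_n}(x_n)$.
By \eqref{window},
$$
\|Q_h(x_n)\|\ge\tr Q_{h,F_n}(x_n)-o(1)\ge\inf_x\tr Q_h(x)-O(h/R)-o(1).
$$
Therefore $\sup\|Q_h\|\ge\inf\tr Q_h$. Since $\tr Q_{h+r}=P_r*\tr Q_h$, the claim follows from \eqref{means}, \eqref{trace} and Corollary \ref{critical}.
\end{proof}

\section{Spectra with several bands}

Let $S$ be a union of disjoint intervals $[a_\nu,b_\nu]$, $1\le\nu\le m$, of lengths $T_\nu>0$. For small real $\delta$ put
$S_\delta=\bigcup[a_\nu-\delta,b_\nu+\delta]$. The Bernstein space $B_S$ consists of the bounded continuous functions with spectrum in $S$,
where $e^{itx}$ has spectrum $\{t\}$. We write $PW_S=B_S\cap L^2(\R)$.

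A set $\Lambda=\{\lambda_j\}\subset\R$ is \emph{sampling} for $B_S$ if $\|F\|_\infty\lesssim\sup_\Lambda|F|$ on $B_S$.
It is \emph{interpolating} if $B_S|_\Lambda=\ell^\infty(\Lambda)$. By Bernstein's inequality, interpolating sets are separated and
sampling sets contain separated sampling sets. So we assume that $\Lambda$ is separated, and we write $E(\Lambda)=\{e^{i\lambda_jt}\}$.

The map $f\mapsto(f(a_\nu+t))_\nu$ is unitary from $L^2(S)$ onto $L^2_\T$. It takes $E(\Lambda)$ to the family $\mathcal E$ with
$\alpha_j=(e^{ia_\nu\lambda_j})_\nu$. Let $Q_h$ be the corresponding density, which is given by \eqref{pick} with
$$
\mu_j=\lambda_j+ih,\qquad\beta_j=\big(e^{hT_\nu+ia_\nu\lambda_j}\big)_{\nu=1}^m .
$$

\begin{theo}\label{bands}
Let $\Lambda\subset\R$ be separated and let $S$ be as above.

\smallskip
\noindent{\rm (a)} The following are equivalent:
\begin{itemize}
\item $\Lambda$ is interpolating for $B_S$;
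\item $E(\Lambda)$ is a Riesz sequence in $L^2(S_{-\delta})$ for some $\delta>0$;
\item $\M^+(\sigma_+(Q_h-\T))<0$ for some $h>0$.
\end{itemize}

\noindent{\rm (b)} The following are equivalent:
\begin{itemize}
\item $\Lambda$ is sampling for $B_S$;
\item $E(\Lambda)$ is a frame for $L^2(S_\delta)$ for some $\delta>0$;
\item $\M^-(\sigma_-(Q_h-\T))>0$ for some $h>0$.
\end{itemize}
\end{theo}

For $m=1$, by \eqref{trace}, the last conditions read $2\pi D^+<|S|$ and $2\pi D^->|S|$. These are Beurling's theorems.
For any $m$, taking traces gives the same two inequalities as necessary conditions, which are those of Landau.
To treat bounded functions we need to know that both properties survive a small change of the spectrum.

\begin{lemma}\label{open}
If $\Lambda$ is sampling for $B_S$, it is sampling for $B_{S_\delta}$ for some $\delta>0$.
If $\Lambda$ is interpolating for $B_S$, it is interpolating for $B_{S_{-\delta}}$ for some $\delta>0$.
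\end{lemma}

\begin{proof}
Fix $d>0$ with $5d$ smaller than all the intervals and gaps of $S$. Choose smooth functions $\chi_L$ and $\chi_R$, supported in
$\bigcup[a_\nu-2d,b_\nu-2d]$ and $\bigcup[a_\nu+2d,b_\nu+2d]$ respectively, whose sum is $1$ near $S_d$. As Fourier multipliers they split each
$F\in B_{S_d}$ into $F^L+F^R$, with $\|F^L\|_\infty,\|F^R\|_\infty\le C_0\|F\|_\infty$.

Let $p=1$ or $p=\infty$, and let $\eps>0$. There are $\delta\in(0,d)$ and a Schwartz function $\varphi$ with spectrum in $[\delta,d]$ such that
\begin{equation}\label{riesz}
\|\varphi\|_p=1,\qquad\|\im\varphi\|_p\le\eps .
\end{equation}
To see this, let $\kappa$ be even, smooth, compactly supported and equal to $1$ near $0$, and put $k(t)=\kappa(t/n)-\kappa(t)$.
The function $\int_0^\infty e^{ixt}k(t)\,dt/t$ has the value $\log n$ at $0$, while its imaginary part is bounded uniformly in $n$.
The function $i\int_0^\infty e^{ixt}k(t)\,dt$ has $L^1$ norm $\gtrsim\log n$ by Hardy's inequality, while its imaginary part is bounded
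in $L^1$ uniformly in $n$. Take $n$ large, dilate and normalize.

Write $\varphi_x=\varphi(\cdot-x)$ and define
$$
Z_xF=F^L\varphi_x+F^R\,\ov{\varphi_x}.
$$
Multiplication by $\varphi_x$ moves the spectrum to the right by at least $\delta$ and at most $d$, and multiplication by $\ov{\varphi_x}$ moves it
to the left in the same way. So $Z_x$ maps $B_{S_\delta}$ into $B_S$, and $B_S$ into $B_{S_{-\delta}}$. Also,
\begin{equation}\label{error}
|Z_xF-F\varphi_x|\le2C_0\|F\|_\infty\,|\im\varphi_x| .
\end{equation}

Suppose that $\Lambda$ is sampling with constant $C_1$, and take $p=\infty$. For $F\in B_{S_\delta}$, the sampling inequality for $Z_xF$ and
\eqref{error} give
$$
\|F\varphi_x\|_\infty\le C_1\sup_\Lambda|F|+2C_0(C_1+1)\,\eps\,\|F\|_\infty .
$$
The supremum over $x$ of the left side is $\|F\|_\infty$. So the first claim follows if $\eps$ is small.

Suppose that $\Lambda$ is interpolating with constant $C_1$, and take $p=1$. By \eqref{riesz} there is $\tau>0$ such that, everywhere on $\R$,
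$$
\Big|\tau\sum_{x\in\tau\Z}|\varphi_x|-1\Big|\le\eps,\qquad\tau\sum_{x\in\tau\Z}|\im\varphi_x|\le2\eps .
$$
Given $\|w\|_{\ell^\infty(\Lambda)}\le1$, choose $F_x\in B_S$ with $\|F_x\|_\infty\le C_1$ and $F_x\varphi_x=w|\varphi_x|$ on $\Lambda$.
Then $F=\tau\sum_{x\in\tau\Z}Z_xF_x$ belongs to $B_{S_{-\delta}}$, and its norm has a bound independent of $w$.
By \eqref{error}, $|F-w|\le(1+4C_0C_1)\eps$ on $\Lambda$. If this number is at most $1/2$, iteration gives an exact interpolant in $B_{S_{-\delta}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}]
The set $S_\delta$ is a translate of $\bigcup[a_\nu,b_\nu+2\delta]$, and a translation only multiplies the exponentials by unimodular constants.
So in each part the last two conditions are equivalent by Theorem \ref{main}.

For the first two conditions, recall that $E(\Lambda)$ is a frame for $L^2(S)$ if and only if $\|f\|_2^2\asymp\sum_\Lambda|f|^2$ on $PW_S$.
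It is a Riesz sequence if and only if $PW_S|_\Lambda=\ell^2(\Lambda)$. We use Lemma \ref{open} and the usual passage between $L^2$ and
$L^\infty$ (compare \cite{ou12}). Let $\xi$ be a Schwartz function with $\xi(0)=1$ and spectrum in $[-\delta/2,\delta/2]$, and write
$\xi_x=\xi(\cdot-x)$.

(a) Either of the first two conditions provides, for some $\delta>0$, uniformly bounded functions $f_j\in B_{S_{-\delta}}$ with
$f_j(\lambda_l)=\delta_{jl}$. The map $w\mapsto\sum_jw_jf_j\xi_{\lambda_j}$ interpolates $w$. It is bounded from $\ell^\infty$ to $B_{S_{-\delta/2}}$ and
from $\ell^2$ to $PW_{S_{-\delta/2}}$. So both conditions hold.

(b) If $\Lambda$ is sampling for $B_S$, it is sampling for some $B_{S_\delta}$. For $f\in PW_{S_{\delta/2}}$, we apply this to $f\xi_x$ and get
$|f(x)|^2\lesssim\sum_\Lambda|f\xi_x|^2$. Integrating in $x$ gives the lower frame bound on $S_{\delta/2}$, and the upper bound follows from separation.
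Conversely, let $E(\Lambda)$ be a frame for $L^2(S_\delta)$ and let $F\in B_S$. Then $F\xi_x\in PW_{S_\delta}$, so
$$
|F(x)|^2\lesssim\|F\xi_x\|_2^2\lesssim\sum_\Lambda|F\xi_x|^2\lesssim\sup_\Lambda|F|^2 .\qedhere
$$
\end{proof}

Since the trace of $Q_h$ is known, a bound for $Q_h$ on one side forces a bound on the other side. So a frame with little excess density is
almost a Riesz sequence, and conversely. For a description of the critical case by weak limits, see \cite{evv}.

\begin{coro}\label{transfer}
In the setting of Section \ref{diag}, assume \eqref{H} and let the $\lambda_j$ be real.
\begin{enumerate}
\item[(i)] If $\mathcal E$ is a frame for $L^2_\T$ and $\eta>2\pi D^+-\tr\T$, then $\mathcal E$ is a Riesz sequence in $L^2_{\T+\eta}$.
\item[(ii)] If $\mathcal E$ is a Riesz sequence in $L^2_\T$ and $\tr\T-2\pi D^-<\eta<\min T_\nu$, then $\mathcal E$ is a frame for $L^2_{\T-\eta}$.
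\end{enumerate}
\end{coro}

\begin{proof}
Let $\delta>0$ be small. In case (i), Theorem \ref{main}(b), applied to $\T-\delta$, gives $h$ such that $H=Q_h-\T+\delta\ge0$ everywhere.
Then $\sigma_+(H)\le\tr H$, so by \eqref{trace},
$$
\M^+\big(\sigma_+(Q_h-\T-\eta)\big)\le2\pi D^+-\tr\T+(m-1)\delta-\eta<0 .
$$
Now apply Theorem \ref{main}(a) to $\T+\eta$. In case (ii) we similarly find $h$ such that $\T+\delta-Q_h\ge0$, and then
$$
\M^-\big(\sigma_-(Q_h-\T+\eta)\big)\ge\eta-(m-1)\delta-\tr\T+2\pi D^->0 .
$$
Now apply Theorem \ref{main}(b) to $\T-\eta$.
\end{proof}

Olevskii and Ulanovskii \cite{ou08} constructed sets that are universal for sampling and for interpolation. It turns out that
each of these properties implies the other.

\begin{coro}\label{univ}
Let $\Lambda\subset\R$ be separated, with $D^+=D^-=D>0$. Then $E(\Lambda)$ is a frame for $L^2(K)$ for every compact $K$ with $|K|<2\pi D$
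if and only if it is a Riesz sequence in $L^2(\Omega)$ for every bounded open $\Omega$ with $|\Omega|>2\pi D$.
\end{coro}

\begin{proof}
Assume the first property. Given $\Omega$, choose a union $S$ of $m$ disjoint compact intervals with $|S|=2\pi D$ and $S\subset\Omega$.
For small $\delta>0$, $E(\Lambda)$ is a frame on $S_{-\delta}$, which has measure $2\pi D-2m\delta$.
By Corollary \ref{transfer}(i) with $\eta=2(m+1)\delta$, it is a Riesz sequence on $S_{m\delta}$, and $S_{m\delta}\subset\Omega$ if $\delta$ is small.

Assume the second property. Given $K$, choose $S$ with $|S|=2\pi D$ that contains $K$ in its interior.
For small $\delta>0$, $E(\Lambda)$ is a Riesz sequence on $S_\delta$. By Corollary \ref{transfer}(ii) with the same $\eta$,
it is a frame on $S_{-m\delta}$, which contains $K$ if $\delta$ is small.
\end{proof}

We close with two remarks on the scope of the results. First, the density does not decide the critical time itself, even when $m=1$.
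The sets $\Z$ and $\Z\cup\{1/2\}$ both have $T^+=2\pi$, but only the first gives a Riesz sequence in $L^2(0,2\pi)$.
For one sensor, that case is the subject of \cite{hnp,ocs}. Second, Corollary \ref{critical} holds for every observable system,
but in general $Q_h$ involves the inverse of the damped Gramian $\int_0^\infty e^{-2ht}e^{tA^*}C^*Ce^{tA}\,dt$.
It is for diagonal operators with finitely many sensors that Proposition \ref{local} reduces it to finite matrices, with an error that is
independent of their conditioning.

\end{document}
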